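\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Wc}{\mathcal W}
\newcommand{\e}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\dirac}{\boldsymbol\delta}
\newcommand{\nin}{n_{\mathrm{in}}}
\newcommand{\uin}{u_{\mathrm{in}}}
\newcommand{\Tk}{T_{\mathrm{kin}}}
\newcommand{\rk}{\operatorname{rk}}
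\newcommand{\Av}{\operatorname*{Av}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title{A short derivation of the wave kinetic equation for all scaling laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the theorem of Deng and Hani which derives the wave kinetic equation from the cubic Schr\"odinger equation on a large torus, in dimension $d\geq3$, for every scaling law $0<\gamma<1$, and up to a small multiple of the kinetic time.

The proof uses Feynman diagrams, but does not classify the divergent ones. It has three parts: (1) each diagram factorizes along its two-edge cuts, and the factors are estimated by one Gauss sum bound and an algorithm with three rules; (2) the necessary cancellation is one identity, which comes from Galilean invariance; (3) the symplectic structure controls the remainder, so that no parametrix is needed.
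\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Setup and the main result}
Let $d\geq 3$, $\mathbb T_L^d=(\R/L\Z)^d$ and $\Z_L^d=(L^{-1}\Z)^d$. We keep the normalizations of \cite{DH23}, namely
\[
\Delta=\frac1{2\pi}\sum_{j=1}^d\partial_{x_j}^2,\qquad u(x)=L^{-d/2}\sum_{k\in\Z_L^d}\widehat u(k)e^{2\pi ik\cdot x},
\]
and study the problem
\begin{equation}\label{nls}\tag{NLS}
(i\partial_t-\Delta)u+\alpha|u|^2u=0,\qquad u(0)=\uin,\qquad \widehat{\uin}(k)=\sqrt{\nin(k)}\,g_k .
\end{equation}
Here $\nin\geq0$ is a Schwartz function and the $g_k$ are independent standard complex Gaussians. The coupling constant is $\alpha=L^{-\gamma}$, and the kinetic time is $\Tk=1/(2\alpha^2)$.

\subsubsection{The wave kinetic equation}
With $k_1=k+x$, $k_2=k+x+y$ and $k_3=k+y$, put
\begin{multline*}
\Bc(f_1,f_2,f_3)=f_1(k_1)f_2(k_2)f_3(k_3)-f_1(k)f_2(k_2)f_3(k_3)\\+f_1(k_1)f_2(k)f_3(k_3)-f_1(k_1)f_2(k_2)f_3(k).
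\end{multline*}
Since $|k_1|^2-|k_2|^2+|k_3|^2-|k|^2=-2x\cdot y$, the wave kinetic equation reads
\begin{equation}\label{wke}\tag{WKE}
\partial_sn=\Kc(n,n,n),\quad n(0)=\nin,\qquad \Kc(f_1,f_2,f_3)(k)=\int\Bc(f_1,f_2,f_3)\,\dirac(2x\cdot y)\,dx\,dy .
\end{equation}

\subsubsection{The main result}
\begin{thm}[Deng--Hani \cite{DH23}]\label{main}
Let $d\geq3$ and $0<\gamma<1$, and let $\delta>0$ be small enough in terms of $(d,\gamma,\nin)$. For all large $L$, the solution of \eqref{nls} exists and is smooth on $[0,\delta\Tk]$ with probability at least $1-e^{-(\log L)^2}$. If $\E$ is taken on this event and $n$ solves \eqref{wke}, then
\[
\lim_{L\to\infty}\ \sup_{0\leq t\leq\delta\Tk}\ \sup_{k\in\Z_L^d}\Big|\E|\widehat u(t,k)|^2-n(t/\Tk,k)\Big|=0 .
\]
\end{thm}

\begin{itemize}
\item This is Theorem 1.1 of \cite{DH23}, with the same hypotheses and conclusion. We do not pursue the extensions mentioned there (rectangular tori, a rate, higher moments).
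\item No result of \cite{DH21,DH23} is used. The outside inputs are textbook facts: Wick's formula, Poisson summation, Menger's theorem, local well-posedness and persistence of regularity in $H^s$ for $s>d/2$, and hypercontractivity. The last one states that $\|X\|_{L^4}\leq3^{m/2}\|X\|_{L^2}$ for a Gaussian polynomial $X$ of degree at most $m$ \cite[Chapter 5]{Jan}. By Minkowski's inequality it extends to $X$ with values in a Hilbert space.
\end{itemize}

\subsection{Background and literature}
Kinetic limits for waves were obtained through Feynman diagrams by Erd\H os and Yau \cite{EY} for a linear equation, and by Lukkarinen and Spohn \cite{LS} at equilibrium. For \eqref{nls}, times shorter than $\Tk$ were treated in \cite{BGHS,CG,DH19}. Deng and Hani reached $\delta\Tk$ for $\gamma$ at or near $1$ in \cite{DH21}, and for all $\gamma\in(0,1)$ in \cite{DH23}. They later covered the whole lifespan of \eqref{wke} in \cite{DHlong}, which builds on both papers.

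The proof in \cite{DH23} imports from \cite{DH21} the analysis of regular couples and a reduction algorithm with about twenty operations. It adds a classification of eight families of subgraphs called vines, a cancellation between twisted couples, several refined lattice point estimates, and a parametrix for the linearized equation. Bruned and Clarisse \cite{BC} interpreted the algorithm as one of Kruskal type, and the method has been adapted to other models, for instance in \cite{VW}. We do not know of an earlier shorter proof of Theorem \ref{main}.

\subsection{Ingredients of the proof}
Much of the framework is due to Deng and Hani \cite{DH21,DH23}. This includes couples and molecules, the cutting of vertices with a small gap, the counting of decorations by deleting vertices and bridges, the special role of ladders, and the discovery that the divergent diagrams cancel. Our cancellation is a regrouping of theirs. Counting the free momenta vertex by vertex also appears in \cite{LS}. We depart from \cite{DH23} in four places.
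\begin{enumerate}[(1)]
\item We cut first and then split along all two-edge cuts. The momentum sum then factorizes exactly. Regular couples and long ladders are bounded pointwise in time, with no logarithmic loss.
\item Each remaining factor is four-edge-connected, and for such graphs three rules suffice.
\item We group diagrams according to the time at which a slowly varying potential acts. Either two terms cancel to leading order, or a correlation of four or more waves is present at that time, which is rare. This replaces vines and twists.
\item The derivative of the expansion with respect to the data approximates the linearized flow, and its symplectic adjoint approximates the inverse flow.
\end{enumerate}

These devices have classical antecedents. Splitting along two-edge cuts is the skeleton decomposition of many-body theory \cite{LW}. The factor $n(k)-n(k+r)$ produced by (3) is familiar from linear response theory. Dominance of melonic graphs was proved for another wave model in \cite{Mel}, and diagrams with bilinear phases were studied in \cite{DK}. Symplectic approximate inverses are standard in KAM theory (see \cite{BB}). The energy estimate in Section \ref{end} is in the spirit of \cite{PTV}.

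\section{Preparations}
\subsection{Parameters, notations and norms}
Set
\[
T=\alpha^{-2},\qquad \eps=\max\big(\alpha,(\alpha L)^{-1}\big)=L^{-\min(\gamma,1-\gamma)},\qquad \rho=\alpha\eps^{-1/4},\qquad N=\lfloor(\log L)^3\rfloor .
\]
We work on the time interval $[0,\delta T]$, and often use that
\[
\alpha\leq\eps,\qquad L^{-1}\leq\alpha\eps,\qquad \alpha\min(T,L)=\eps^{-1},\qquad L^{-1}\leq\rho\leq1,\qquad T\rho\leq L .
\]
The constants $C$, $c>0$ and those in $\lesssim$ may depend on $(d,\gamma,\nin)$, but not on $\delta$, $L$ or the order of a diagram. We always take $L$ large in terms of $\delta$.

Write $\e(z)=e^{2\pi iz}$, and $\Av=L^{-dm}\sum$ for a sum over $m$ variables in $\Z_L^d$. A \emph{box} is a cube of side $O(1)$ with any center. A \emph{bump} is a translate of a fixed nonnegative $C_c^\infty$ function that equals $1$ on a box. The Wiener norm $\|f\|_\Wc$ is the total mass of the Fourier transform of $f$, viewed as a measure. It is submultiplicative and does not increase under affine substitutions.

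The functions $\Psi$ and $\psi$ which bound Gauss sums are defined in Appendix \ref{aux}, which is independent of the rest of the paper.

\subsection{Preliminary reductions}
The mass $M(u)=L^{-d}\|u\|_{L^2}^2$ is conserved, and $\tilde u=e^{-2i\alpha Mt}u$ solves
\begin{equation}\label{wick}
\partial_t\tilde u=-i\Delta\tilde u+i\alpha F(\tilde u),\qquad F(f)=|f|^2f-2M(f)f .
\end{equation}
In Fourier variables,
\[
\widehat{F(f)}(k)=L^{-d}\sum_{x,y}(1-\mathbf 1_{x=0}-\mathbf 1_{y=0})\,\widehat f(k+x)\overline{\widehat f(k+x+y)}\widehat f(k+y).
\]
Fix an even smooth function $0\leq\chi\leq1$ which equals $1$ for $|x|\leq1/2$ and vanishes for $|x|\geq1$. By the symmetry in $(x,y)$, the weight above can be replaced by $\lambda(x,y)+\mu(x)$, where
\[
\lambda(x,y)=1-\chi(x/\rho)-\chi(y/\rho),\qquad \mu(r)=2\chi(r/\rho)\mathbf 1_{r\neq0}.
\]
Note that $\|\lambda\|_\Wc\lesssim1$. The part of $F(f)$ with weight $\mu$ is $f$ times the \emph{real} potential $\mu(D)|f|^2$.

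Let $J_n(t)$ be the term of order $\alpha^n$ in the formal power series solution of \eqref{wick}. It is a polynomial of degree $2n+1$ in $(\uin,\overline{\uin})$. Let $U_n(t)$ be its derivative with respect to $\uin$, which is a real-linear operator.

\subsection{Trees, couples and decorations}
Iterating Duhamel's formula expresses $J_n$ and $\overline{J_n}$ as sums over trees with $n$ vertices, of sign $+$ and $-$ respectively. Each vertex or leaf has a sign $\zeta$, and so does the edge above it. There are two kinds of vertices.
\begin{itemize}
\item An \emph{ordinary} vertex has three children, with signs $(\zeta,-\zeta,\zeta)$. It carries the weight $\lambda$.
\item A \emph{small gap} (SG) vertex has a \emph{line child} of sign $\zeta$ and two \emph{density children} of signs $+$ and $-$. It carries the weight $\mu$.
\end{itemize}

A \emph{couple} $\Qc$ consists of a $+$ tree, a $-$ tree, and a pairing of the $+$ leaves with the $-$ leaves. Direct the $+$ edges upward and the $-$ edges downward. Join the two top edges into the \emph{root edge}, and join the edges of any two paired leaves into a \emph{paired edge}. The result is the \emph{molecule} of $\Qc$, a connected directed graph in which two edges enter and two edges leave each vertex.

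A \emph{flow} on a directed graph assigns momenta $k_e\in\Z_L^d$ to the edges, with conservation at each vertex. If $k_1,k_3$ enter the vertex $v$ and $k_2,k_4$ leave it, the \emph{gaps} at $v$ are $x_v=k_1-k_2$ and $y_v=k_1-k_4$, and
\[
\Omega_v:=|k_1|^2-|k_2|^2+|k_3|^2-|k_4|^2=2x_v\cdot y_v .
\]
The labeling affects the gaps only through their order and a common sign. At an SG vertex $w$, let $r_w$ be the difference of the momenta of the two density children. A \emph{decoration} is a flow on the molecule which equals $k$ on the root edge.

Let $V$ and $S$ be the sets of ordinary and SG vertices of $\Qc$, and let $n=|V|+|S|$ be its \emph{order}. Decorations have $n$ free variables. Define
\begin{equation}\label{amp}
\Ac_\Qc(t,k)=\prod_{v\in V\cup S}(i\zeta_v\alpha)\int_\Dc\Av\ \e\Big(\sum_{v\in V\cup S}t_v\Omega_v\Big)\prod_{v\in V}\lambda(x_v,y_v)\prod_{w\in S}\mu(r_w)\prod_{e\text{ paired}}\nin(k_e)\,\prod_v dt_v .
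\end{equation}
Here $\Av$ runs over decorations. In the domain $\Dc$ all times lie in $[0,t]$, and each vertex is earlier than its parent. By Wick's formula, $\E\big[\widehat{J_m}(t,k)\overline{\widehat{J_{m'}}(t,k)}\big]$ is the sum of $\Ac_\Qc(t,k)$ over the couples whose trees have $m$ and $m'$ vertices.

\subsection{The main estimates}
The measure $\dirac(2x\cdot y)\,dx\,dy$ gives mass $O(1)$ to any product of two boxes. Any two of $k_1,k_2,k_3$ determine $(x,y)$, and one of the three has size at least $|k|/3$. Hence $\Kc$ is a bounded trilinear map for the norm $\sup_k\jb k^p|f(k)|$ whenever $p>d$. It obeys the Leibniz rule for $\partial_k$, so it also preserves the Schwartz class. It follows that for small $s$ the solution of \eqref{wke} is
\begin{equation}\label{taylor}
n(s)=\sum_{j\geq0}s^j\Mc_j,\qquad \Mc_0=\nin,\qquad \Mc_j=\frac1j\sum_{j_1+j_2+j_3=j-1}\Kc(\Mc_{j_1},\Mc_{j_2},\Mc_{j_3}),
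\end{equation}
where $\Mc_j$ is Schwartz and $|\Mc_j(k)|\leq C^{j+1}\jb k^{-20d}$. We set $\Mc_j=0$ when $j$ is not an integer.

The following three statements hold uniformly in $t\in[0,\delta T]$ and $k,k'\in\Z_L^d$.

\begin{prop}\label{p1}
If $m,m'\leq N$, then $\big|\E\big[\widehat{J_m}(t,k)\overline{\widehat{J_{m'}}(t,k)}\big]\big|\lesssim\jb k^{-20d}(C\sqrt\delta)^{m+m'}$.
\end{prop}

\begin{prop}\label{p2}
For each fixed $n$, we have
\[
\sum_{m+m'=n}\E\big[\widehat{J_m}(t,k)\overline{\widehat{J_{m'}}(t,k)}\big]-(t/\Tk)^{n/2}\Mc_{n/2}(k)\to0\qquad(L\to\infty).
\]
\end{prop}

\begin{prop}\label{p3}
Write $\widehat{U_nh}(k)=\sum_{k'}U_n^+(k,k')\widehat h(k')+U_n^-(k,k')\overline{\widehat h(k')}$. If $n\leq N$, then
\[
\E|U_n^\pm(k,k')|^2\lesssim(C\sqrt\delta)^{2n}\big(\jb{k-k'}^{-20d}+\jb{k+k'}^{-20d}\big).
\]
\end{prop}

\section{Overview of the proof}
This section is only for orientation. Each vertex of \eqref{amp} costs $\alpha T=\alpha^{-1}$, and its time integral confines $\Omega_v$ to an interval of length $\alpha^2$. When two free momenta are available at a vertex, this constraint has probability $\alpha^2$. When one is available, it has probability at most $\alpha\eps^{1/4}$, thanks to the weight $\lambda$. There is one free momentum per vertex on average. So a graph of ordinary vertices is at worst neutral, and it gains $\eps^{1/4}$ for each vertex with one free momentum.

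After the SG vertices are cut, they form the edges of a second graph $H$. Each cycle of $H$ gains a power of $L$, because its momentum is at most $\rho$. The danger is a long chain of \emph{bubbles}, through which one density fluctuation drives the next. Each bubble can lose $\eps^{-1}$. We show that each one also gains $\eps^{17/16}$.

\subsection*{Plan of this paper}
Section \ref{mol} splits graphs into pieces, and Section \ref{est} estimates the pieces. Section \ref{sg} treats SG vertices and proves Propositions \ref{p1} and \ref{p3}. Section \ref{lead} proves Proposition \ref{p2}, and Section \ref{end} proves Theorem \ref{main}.

\section{Molecules and pieces}\label{mol}
\subsection{Definition of pieces}
In this section a \emph{graph} is a connected directed multigraph with in-degree and out-degree two at each vertex. We allow loops, and also a circle without vertices. Every cut of a graph is crossed equally often in the two directions. Constants are flows. If there are $m$ vertices, the flows modulo constants form a copy of $(\Z_L^d)^m$.

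\begin{df}
Suppose that exactly two edges join a set of vertices to its complement. To \emph{split} the graph is to cut both edges and join the two loose ends on each side. This produces two graphs. Repeat until no two-edge cut remains. The resulting graphs are the \emph{pieces}; a circle has none. A couple is \emph{melonic} if it has no SG vertex and all pieces of its molecule have two vertices.
\end{df}

Every cut of a piece has at least four edges. A piece with one vertex has two loops. A piece with two vertices has four edges between them, and is called a \emph{sunset}. Larger pieces have no loop and no triple edge, so a piece with three vertices is a \emph{triangle} of double edges.

\begin{lem}\label{pieces}
\begin{enumerate}[(1)]
\item A flow on a graph is freely and uniquely determined by its value on one chosen edge, together with a flow modulo constants on each piece. The gaps at a vertex depend only on the flow on its piece.
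\item Two vertices lie in the same piece if and only if they are joined by three edge-disjoint paths (ignoring directions).
\end{enumerate}
\end{lem}
\begin{proof}
A flow takes the same value on the two edges of a two-edge cut. So it amounts to flows on the two split graphs which agree on the new edges, and (1) follows by induction.

Vertices joined by three edge-disjoint paths are on the same side of any such cut. For two vertices on the same side the splitting does not affect this property, because a passage through the other side can be exchanged for the new edge and conversely. Within a piece the paths exist by Menger's theorem.
\end{proof}

In particular, the order of the splittings is immaterial. The piece with vertex set $X$ is obtained by replacing each component of the complement of $X$ by an edge.

\subsection{The number of graphs}
A \emph{ladder} with $j$ rungs consists of distinct vertices $u_1,v_1,\dots,u_j,v_j$, with a double edge $u_iv_i$ for each $i$ and single edges $u_iu_{i+1}$ and $v_iv_{i+1}$ for $i<j$. Let $\kappa(P)\geq1$ be the least number of parts in a partition of the piece $P$ into ladders and single vertices. For a small constant $c_0>0$, define
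\[
g(P)=\delta\quad\text{if $P$ is a sunset},\qquad g(P)=\delta^{|P|/2}L^{-c_0\kappa(P)}\quad\text{otherwise},
\]
where $|P|$ is the number of vertices.

\begin{lem}\label{count}
Fix any $c_0>0$ and let $m\leq2N$. The sum of $\prod_Pg(P)$ over all graphs with $m$ vertices and a marked edge, up to isomorphism, is at most $(C\sqrt\delta)^m$.
\end{lem}
\begin{proof}
Ladders and single vertices have four free half-edges. A piece with $m$ vertices, a marked edge and $\kappa(P)=\kappa$ is therefore specified by the sizes of its parts, a matching of $4\kappa$ half-edges, the directions and the mark. This gives at most $C^m(4m)^{2\kappa}$ choices. As $m^2\ll L^{c_0}$, the sum of $g(P)$ over marked pieces with $m$ vertices is at most $(C\sqrt\delta)^m$.

Reversing the splittings builds any graph from a circle containing the mark. At each stage a piece is opened at one edge and inserted into an existing edge. Thus the circle, and every unopened edge of every piece, carries an ordered list of pieces. This arrangement is a plane tree with $O(m)$ nodes, which has at most $C^m$ shapes.
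\end{proof}

\subsection{Clusters}
Let $\Qc$ be a couple without SG vertices, and let $B$ be a set of vertices that contains all descendants of its elements. A \emph{leg} is a tree edge whose lower end is a leaf or lies in $B$, and whose upper end is not in $B$. With paired leaves identified, the part of $\Qc$ below the legs falls into connected components, called \emph{clusters}. Each cluster has as many $+$ legs as $-$ legs. A cluster with two legs is itself a couple.

\begin{lem}\label{cluster}
If some cluster has more than two legs, then some piece meets both $B$ and its complement.
\end{lem}
\begin{proof}
Regard the root and the leaf pairs as points of degree two. The part above the legs is connected. Choose three legs of the cluster. In a spanning tree of the cluster, some point $u$ is joined to their lower ends by edge-disjoint paths. In the same way some point $v$ of the upper part is joined to their upper ends. We obtain three edge-disjoint paths from $u$ to $v$. Hence $u\in B$ and $v\notin B$ are true vertices, and Lemma \ref{pieces} (2) applies.
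\end{proof}

\section{Estimates for pieces}\label{est}
\subsection{The statement}
A \emph{piece sum} for the piece $P$ is a function of the times $(t_v)_{v\in P}$ of the form
\begin{equation}\label{GP}
G_P=\alpha^{|P|}\Av_z\ \e\Big(\sum_{v\in P}2t_v\,x_v\cdot y_v+\xi(z)\Big)\prod_{v\in P}\lambda(x_v,y_v)\varphi_v(x_v,y_v).
\end{equation}
Here $z$ runs over the flows on $P$ modulo constants, $\xi$ is linear, and $\varphi_v$ is a product of two bumps. The vectors $x_v,y_v$ are the gaps of $z$ \emph{translated by arbitrary fixed vectors} of $\Z_L^d$. These translations change $2x_v\cdot y_v$ only by an affine function of $z$. In particular $\sum_vx_v\cdot y_v$ is affine in $z$, since $\sum_v\Omega_v=0$ for a flow.

\begin{prop}\label{pieceest}
Consider piece sums for a family of pieces with $n\leq2N$ vertices in total. Let $\Dc\subset[0,\delta T]^n$ be defined by inequalities between two times, or between a time and a constant, with at most ten inequalities involving any one time. Say that a piece \emph{straddles} if the inequalities include $t_u<s$ and $s<t_v$ for two of its vertices and a constant $s$. If $q$ of the pieces straddle and $c_0$ is small enough, then
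\[
\Big|\int_\Dc\prod_PG_P\Big|\leq C^n\eps^{17q/16}\prod_Pg(P).
\]
\end{prop}

The proof occupies the rest of this section.

\subsection{Three small pieces}\label{small}
We first bound the sunset, the triangle and the complete graph $K_5$ pointwise in time, using Lemmas \ref{psi} and \ref{gauss}. Integrals of $|G_P|$ are taken over $[0,\delta T]^P$. One time is always free. It contributes $\delta T$ in general, and at most a constant times the sum of the time differences if the piece straddles.

\emph{The sunset.} In the coordinates $(x_1,y_1)$ the phase is $2(t_1-t_2)x_1\cdot y_1$ plus an affine function. Hence
\begin{equation}\label{sunset}
|G_P|\lesssim\alpha^2\psi(t_1-t_2)^2 .
\end{equation}
The integral is $\lesssim\delta$, and it is $\lesssim\eps^2\log L$ if $P$ straddles.

\emph{The triangle.} The flow at vertex $1$ determines either a gap at vertex $2$, which we name $x_2$, or one of $x_2\pm y_2$. So $(x_1,y_1,y_2)$ are coordinates. For fixed $y_2$ the product $x_2\cdot y_2$ is affine, and the phase is $2(t_1-t_3)x_1\cdot y_1$ plus an affine function. Thus $|G_P|\lesssim\alpha^3\psi(t_1-t_3)^3$, and by symmetry
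\[
|G_P|\lesssim\alpha^3\psi(t_1-t_3)^{3/2}\psi(t_2-t_3)^{3/2}.
\]
The integral is $\lesssim\eps$, and it is $\lesssim\eps^2\log L$ if $P$ straddles.

\emph{The graph $K_5$.} Up to isomorphism there is one admissible orientation. Its edges are $j\to j+1$ and $j+1\to j-1$, for $j\in\Z/5\Z$. The five directed triangles $(j-1,j,j+1)$ form a basis of the flows modulo constants. Let $z_j$ be their coefficients and $\tau_j=t_{j+1}-t_j$. The quadratic part of the phase is
\[
\sum_e(t_{\mathrm{head}(e)}-t_{\mathrm{tail}(e)})|k_e|^2=2\sum_j\tau_j\,z_j\cdot z_{j+1}.
\]
Fix $z_0$, and apply Lemma \ref{gauss} with $(y_1,x_1,y_2,x_2)=(z_1,z_2,z_3,z_4)$. This gives $|G_P|\lesssim\alpha^5\psi(\tau_1)^3\psi(\tau_3)^3$. The same holds with $\tau_2$ and $\tau_4$, so $|G_P|\lesssim\alpha^5\prod_{j=1}^4\psi(\tau_j)^{3/2}$. The integral is $\lesssim\alpha\eps^2$.

In all three cases the integral of $|G_P|$ is $\lesssim g(P)$, and it is $\lesssim\eps^{17/16}g(P)$ if $P$ straddles.

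\subsection{The algorithm}
Let $P$ be a piece with $m\geq4$ vertices. Directions play no role here. Delete a \emph{first vertex}, and call the remaining graph $U$. It is connected and has no bridge, for otherwise two disjoint sets would each send at least three edges to the first vertex. Its cycle rank is $m-2$.

A \emph{step} deletes from $U$ a vertex of degree $2$ or $3$, then all bridges, and then all vertices left isolated. The latter are said to \emph{vanish}. A \emph{rung} of $U$ is a pair of vertices of degree $3$ joined by a double edge. Its \emph{rails} are the two other edges of $U$ at these vertices. Until $U$ is empty, use the first of the following rules that applies.
\begin{enumerate}[(R1)]
\item Delete a vertex of degree $2$.
\item Delete a vertex of degree $3$ that is not in a rung.
\item Delete a vertex of a rung; its partner vanishes. If the far ends of the two rails now form a rung, do the same with that rung, and so on. Such a maximal sequence of steps is called a \emph{run}.
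\end{enumerate}
A nonempty $U$ has a vertex of degree less than $4$, so some rule applies. The vertices removed by a run form a ladder.

Since $U$ has no bridge, deleting a vertex of degree $2$ or $3$ does not disconnect the rest of its component. So the cycle rank drops by $1$ or $2$ respectively. If there are $a$ steps of type (R1) and $b$ other steps, it follows that
\begin{equation}\label{ab}
m=2+a+2b,\qquad\text{and exactly $b+1$ vertices vanish.}
\end{equation}

\begin{lem}\label{alg}
We have $a\geq1$. There are $O(a)$ runs, and $O(a)$ vertices outside the runs. Unless $P=K_5$, the first vertex can be chosen so that $a\geq2$.
\end{lem}
\begin{proof}
Suppose a step deletes $v$ from the component $U_0$. The bridges of $U_0-v$ connect its maximal bridgeless blocks in a tree. Define the valence of a block as the number of bridges, and of edges to $v$, that meet it. Every valence is at least $2$, and the sum of the valences minus twice the number of blocks is $\deg v-2$. So all valences are $2$, except for a single $3$ when $\deg v=3$.

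The blocks that are single vertices vanish. Let $\nu$ be the number of other blocks; these replace $U_0$. At most $2\nu+1$ surviving vertices lose an edge. A vertex that vanishes under (R1) had degree $2$.

If $v$ is in a rung, the blocks other than its partner form a path, which connects the far ends $u',v'$ of the rails. If $u'$ and $v'$ are in the same block, then $\nu=1$ and no other surviving vertex loses an edge. Hence a run cannot create a vertex of degree $2$ before its last step.

So there is no vertex of degree $2$ when a vertex $v$ of degree $3$ is deleted, and at most one vertex vanishes. If one does, then $\nu=0$ would give a triple edge, while $\nu=1$ means that it forms a rung with $v$. We draw two conclusions. First, $\nu=0$ occurs only under (R1). Second, if a vertex vanishes under (R2), then $\nu\geq2$. The number of components goes from $1$ to $0$, so the first conclusion gives
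\[
a\geq1,\qquad\sum_{\text{steps}}(\nu-1)_+\leq a-1 .
\]

Any deletion that creates a vertex of degree $2$ is followed at once by (R1). There are thus at most $a$ such deletions, and each creates at most $3+2(\nu-1)_+$ such vertices (at most $2$ for the first vertex). So at most $5a$ vertices vanish under (R1). At most $a$ vanish under (R2), and exactly one vanishes in each step of a run. By \eqref{ab} there are at most $6a$ steps of type (R2). Therefore $O(a)$ vertices lie outside the runs.

Consider a run whose last step has $\nu=1$. We claim that it is followed by (R1) or (R2). Otherwise $u'$, which had degree $4$ before the run, now forms a rung with some vertex $z$. We have $z\neq v'$ because the run has stopped. So $z$ had degree $3$ before the run, and its double edge led to a vertex of degree $4$. Then (R2) would have applied instead of the run, a contradiction. Hence there are at most $8a$ runs.

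For the last assertion, suppose that $P$ has a double edge, and start at one of its ends. The next step is (R1), and it leaves cycle rank $m-3\geq1$. The final step is also (R1), so $a\geq2$. Suppose instead that $P$ has no double edge and that $a=1$. Then there is no run and $\nu\leq1$ throughout, so vertices vanish only in the final step. That step removes a cycle whose vertices all acquired degree $2$ in the preceding step. The cycle has at most three vertices, so $b+1\leq2$ and $m\leq5$. Thus $P=K_5$.
\end{proof}

\subsection{The remaining pieces}
Fix $\sigma\in C_c^\infty((-1,2))$ with $0\leq\sigma\leq1$ and $\sigma=1$ on $[0,1]$. For $Z\subset P$ define
\[
\|G\|_Z=\int_{[0,\delta T]^{P\setminus Z}}\sup_{\beta\in\R^Z}\Big|\int_{\R^Z}G\prod_{v\in Z}\sigma(t_v/T)\,\e(-\beta_vt_v)\,dt_v\Big|\prod_{v\notin Z}dt_v .
\]

\begin{lem}\label{large}
If $|P|=1$, then $\|G_P\|_P\lesssim\eps^{1/4}$. If $|P|=m\geq4$ and $P\neq K_5$, then $G_P$ is a sum of $2m+1$ terms $G$, and for each of them there are $a\geq1$ and $Z\subset P$ with
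\[
|Z|+\kappa(P)\leq Ca,\qquad \|G\|_Z\leq C^m\delta^{(m-|Z|)/2}\eps^{17/16+a/32}.
\]
\end{lem}
\begin{proof}
\emph{Step 1: One vertex.} For $v\in Z$, the integral in $t_v$ and the factor $\alpha$ together give
\begin{equation}\label{bracket}
O(\alpha^{-1})\,\jb{T(2x_v\cdot y_v-\beta_v)}^{-2}.
\end{equation}
We average the bracket, times $|\lambda|\varphi_v$, over the free momenta at $v$, using Lemma \ref{lattice}.

If both gaps are free, the average is $\lesssim\alpha^2$. Suppose instead that two edges at $v$ are known. If both enter or both leave, then one of $x_v\pm y_v$ is known, the level sets of $x_v\cdot y_v$ are spheres, and the average is $\lesssim\alpha^2+L^{-1}\lesssim\alpha\eps$. Otherwise one gap is known, say $x_v$. If $|x_v|\geq\rho/2$, the average is $\lesssim\alpha^2/\rho+L^{-1}\lesssim\alpha\eps^{1/4}$. If $|x_v|<\rho/2$, then $|\lambda|=\chi(y_v/\rho)$ and the average is $\lesssim\rho^3\leq\alpha\eps$.

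So one free momentum always gives $O(\alpha\eps^{1/4})$. When $|P|=1$, one gap is constant and the other is free, which proves the first claim.

\emph{Step 2: Long ladders.} Take a ladder with $j\geq3$ rungs, and fix the flow on all edges except its $4j-2$ interior edges. This leaves $2j-1$ variables. Let $\tau_i=t_{u_i}-t_{v_i}$. We claim that the average over these variables, of the weights and phases in \eqref{GP} that involve them, has modulus at most
\begin{equation}\label{ladder}
C^j\prod_{i=1}^j\psi(\tau_i)^2 .
\end{equation}

Let $(x_i,y_i)$ be the gaps at $u_i$. Let $e_{i-1},e_i$ be the edges at $u_i$ outside the double edge, and $e'_{i-1},e_i'$ those at $v_i$. Name the gaps so that, up to a constant, $k_{e_i}-k_{e_{i-1}}$ is $\pm x_i$ or $\pm x_i\pm y_i$. The variables $(x_i,y_i)_{i\leq j}$ are subject to the one constraint that $k_{e_j}-k_{e_0}$ is fixed. Choose an index $i_0$, fix $y_{i_0}$, and solve the constraint for $x_{i_0}$. Up to an affine function, the $i$-th rung has the phase
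\[
2\tau_i\,x_i\cdot y_i+t_{v_i}\big(\pm|k_{e_{i-1}}|^2\pm|k_{e'_{i-1}}|^2\pm|k_{e_i}|^2\pm|k_{e_i'}|^2\big),
\]
with the sign $+$ for the edges that enter the rung. Since as many edges enter a rung as leave it, there are two cases.
\begin{itemize}
\item For every $i$, the edges $e_i$ and $e_i'$ point in opposite directions along the ladder. Then $k_{e_i}-k_{e_i'}$ is fixed, so the parenthesis is affine. The product $x_{i_0}\cdot y_{i_0}$ is affine as well.
\item All these edges point the same way. Then $k_{e_i}-k_{e_{i-1}}=\pm x_i$ up to a constant, and $k_{e_i}+k_{e_i'}$ is fixed. So the parenthesis and $x_{i_0}$ depend only on $(x_i)_{i\neq i_0}$.
\end{itemize}
In both cases the total phase is $\sum_{i\neq i_0}y_i\cdot(2\tau_ix_i+\text{const})$ plus a function of $(x_i)_{i\neq i_0}$. The weights have Wiener norm at most $C^j$. Lemma \ref{gauss} gives the bound $C^j\prod_{i\neq i_0}\psi(\tau_i)^3$. Now choose $i_0$ with $\psi(\tau_{i_0})$ maximal. Since $j\geq3$ and $\psi\lesssim1$, we get \eqref{ladder}.

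By Lemma \ref{psi}, the product of \eqref{ladder} and $\alpha^{2j}$ has time integral at most $(C\delta)^j$.

\emph{Step 3: Running the algorithm.} Choose a first vertex. Let $Z$ consist of all vertices outside the runs with at least three rungs. By Lemma \ref{alg}, $|Z|+\kappa(P)\leq Ca$. Integrate in $t_v$ for $v\in Z$, which gives the factors \eqref{bracket}. These do not depend on the interior edges of the long runs. So we can apply Step 2 to each long run, and then take absolute values.

Normalize the flow to vanish on one edge of the first vertex, and reveal it in the order of the algorithm. The flow on a bridge is determined by the edges removed before it. So at every stage the flow is known on all edges outside $U$. The first vertex, and each deleted vertex of degree $3$, brings two variables. Each step (R1) brings one variable. A long run with $j$ rungs brings $2j$ variables, of which only $k_{e_j}$ remains after Step 2. The bumps confine $k_{e_j}-k_{e_0}$ to a cube of side $O(j)$, so this variable costs $O(j^d)$.

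Sum over the variables from last to first, by Step 1, and bound the brackets of vanishing vertices by $1$. The powers of $\alpha$ cancel by \eqref{ab}, and we find
\begin{equation}\label{weak}
\|G_P\|_Z\leq C^m\delta^{(m-|Z|)/2}\eps^{a/4}.
\end{equation}

\emph{Step 4: A better exponent.} Let $\rho'=\alpha\eps^{-9/16}$. List the $2m$ gaps, and let $\chi_i$ be $\chi(\cdot/\rho')$ evaluated at the $i$-th one. Insert in \eqref{GP} the decomposition
\[
1=\prod_i(1-\chi_i)+\sum_i\chi_i\prod_{i'<i}(1-\chi_{i'}).
\]
The new factors have bounded Wiener norms, so Steps 1--3 apply to each of the $2m+1$ terms.

In the first term all gaps exceed $\rho'/2$, so each step (R1) gives $\alpha\eps^{9/16}$. Choose the first vertex so that $a\geq2$. The exponent of $\eps$ in \eqref{weak} becomes $9a/16\geq17/16+a/32$.

In each of the other terms some vertex has a gap $|x|\leq\rho'$, and we take it as the first vertex. By Lemma \ref{lattice} (2), its average improves from $\alpha^2$ to
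\[
L^{-d}+L^{-d}\sum_{0<|x|\leq\rho'}\Big(\frac{\alpha^2}{|x|}+\frac1L\Big)\lesssim L^{-3}+\alpha^2\rho'^2+\frac{\rho'^3}L\lesssim\alpha^2\eps^{7/8}.
\]
The exponent becomes $7/8+a/4\geq17/16+a/32$.
\end{proof}

\subsection{Proof of Proposition \ref{pieceest}}
Expand the piece sums as in Lemma \ref{large}, which produces at most $C^n$ terms, and fix one term. Let $Z$ be the union of the corresponding sets. The pieces of Section \ref{small} contribute nothing to $Z$. Insert $\sigma(t_v/T)$ for each $v\in Z$.

At most $12|Z|$ inequalities involve $Z$, including $0\leq t_v\leq\delta T$. Write each one with a Heaviside function, and replace that function by $\mathbf 1_{[0,5T]}$ mollified at the scale $h=e^{-(\log L)^5}$. The integrand is trivially at most $C^n$, so the error is at most $L^{Cn}h$. As $n\leq2N$, this is smaller than the bound to be proved.

Each mollified function has Wiener norm $\lesssim\log(T/h)\lesssim(\log L)^5$. Expand them all in Fourier integrals. The integral over the times in $Z$ then factorizes over the pieces. Take absolute values, and drop all other inequalities except those expressing that a piece of Section \ref{small} straddles.

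We are left with $(\log L)^{C|Z|}$ times a product of the quantities bounded in Section \ref{small} and Lemma \ref{large}. If $c_0$ is small, the factor $\eps^{a/32}$ of a large piece absorbs its share of the logarithms and supplies the missing factor $\delta^{|Z\cap P|/2}L^{-c_0\kappa(P)}$. The factor $\eps^{1/4}$ does the same for a piece with one vertex, and such a piece cannot straddle. \qed

\section{Small gaps and the cancellation}\label{sg}
We now prove Propositions \ref{p1} and \ref{p3}. All couples have order $n\leq2N$.

\subsection{The cutting operation}
Cut each SG vertex $w$ into two points of degree two. Its \emph{output} joins the edges of the two density children. Its \emph{input} joins the edge above $w$ to the edge of the line child. The momentum jumps by $\pm r_w$ at each of these points.

The molecule falls into \emph{components}, each of which is a graph in the sense of Section \ref{mol} once these points are ignored. Let $H$ be the multigraph whose vertices are the components and whose edges are the SG vertices, directed from output to input. Let $\ell$ be its cycle rank. With suitable signs, $(r_w)$ is a flow on $H$. Since $\mu(0)=0$, we may assume that $H$ has no bridge.

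When we move up a tree from an edge of a component $K$, we stay in $K$ until we reach the root or an output. So each component $K$ other than the root component has an output. Choose one of minimal depth in the trees, and call its SG vertex $w(K)$. The input of $w(K)$ lies in the root component, or in a component with an output of smaller depth. Hence the edges $w(K)$ form a spanning tree of $H$.

\subsection{The cancellation}\label{cancel}
A \emph{bubble} is a non-root component $K$ with exactly one output, belonging to $w=w(K)$, and exactly one input, belonging to some $w'$. Then $r_{w'}=\pm r_w$. If we erase the input, $K$ becomes a couple $\Qc_K$ without SG vertices, rooted at the output of $w$.

We group together the couples that differ only in the positions of the inputs within their bubbles. When $w'$ is moved, the two trees attached to its output move with it unchanged. This makes sense on edges of either sign, because the potential is real. The move preserves $H$, the pieces, the pairing, and the orders of the two main trees. Different bubbles can be treated independently.

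Consider one bubble, and let $s=t_{w'}$. Decompose the time domain according to the set $B$ of vertices of $\Qc_K$ that are earlier than $s$. Given $B$, the possible positions of $w'$ are exactly the legs of $\Qc_K$, and the time domain is the same for all of them.

If $w'$ lies on a leg of a cluster with more than two legs, we leave the term as it is. By Lemma \ref{cluster}, a piece of $K$ then straddles the time $s$.

For a cluster with two legs, we add the two terms in which $w'$ lies on these legs. Fix the momenta outside the cluster, and let $p^\pm$ be the momenta at the upper ends of the $\pm$ legs, so that $r:=p^+-p^-=\pm r_w$. In both terms the input contributes the phase $\e(s(|p^-|^2-|p^+|^2))$, and the coefficients $i\zeta_{w'}$ are opposite. The root momentum of the cluster is $p^-$ in one term and $p^+$ in the other. Adding $r$ to all momenta in the cluster matches the decorations of the two terms, and it changes no gap. So the sum of the two terms equals the first one, with the product of $\nin$ over the paired edges of the cluster replaced by
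\begin{equation}\label{diff}
\prod_e\nin(k_e)-\prod_e\nin(k_e+r).
\end{equation}
We telescope this into products that each contain one factor $\nin-\nin(\cdot+r)$.

The sum over couples has now become a sum of \emph{terms}, at most $C^n$ for each couple. Each term has the form \eqref{amp}, except for the additional inequalities that define the sets $B$, and for the fact that the paired edges carry functions $f_e$ which are translates or differences of $\nin$. In each term, \emph{every bubble $K$ contains either a straddling piece or a difference with shift $\pm r_{w(K)}$.}

\subsection{Factorization}\label{factor}
Fix a term and a flow $(r_w)$ on $H$. On every edge insert a smooth partition of unity $1=\sum_{j\in\Z^d}\phi(k_e-j)$. We have
\[
\sum_j\jb j^{20d}\|\phi(\cdot-j)f_e\|_\Wc\lesssim1,
\]
and the bound is $\lesssim|r|$ if $f_e$ is a difference with shift $r$. Once the indices $j_e$ of the paired edges are chosen, conservation of momentum leaves $O(1)$ choices for each other index, going up the trees. It also gives $\jb k\leq C^{n+1}\prod_{e\text{ paired}}\jb{j_e}$. So we may fix all the indices and normalize the edge factors in $\Wc$. The price is $C^{n+1}\jb k^{-20d}$, times $|r_{w(K)}|$ for each bubble $K$ with a difference.

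Now all gaps lie in fixed boxes. So does the momentum $p_K$ of a chosen edge in each non-root component $K$. Insert bumps in these variables, and then expand all edge factors in Fourier integrals, which turns them into linear phases.

The decorations with the given $(r_w)$ are obtained from one of them by adding a flow on each component, which vanishes on the root edge. By Lemma \ref{pieces} (1), they are parametrized by the $p_K$ and by a flow modulo constants on each piece. The phase $t_w\Omega_w$ of an SG vertex is affine in these variables, since $r_w$ is fixed. Therefore the sum over decorations factorizes. Together with $\alpha^{|V|}$, it equals a unimodular function of $(t_w)_{w\in S}$ times
\begin{equation}\label{fact}
\prod_{K\neq\text{root}}\Phi_K\cdot\prod_PG_P,\qquad |\Phi_K|\lesssim\Psi\Big(\xi_K+2\sum\pm t_wr_w\Big).
\end{equation}
Here the $G_P$ are piece sums, whose linear phases depend on $(t_w)_{w\in S}$. The factor $\Phi_K$ is the average over $p_K$, bounded by \eqref{poisson}. The sum inside $\Psi$ runs over the inputs and outputs in $K$, and $\xi_K$ does not depend on any time.

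Fix $(t_w)_{w\in S}$, and integrate over the ordinary times by Proposition \ref{pieceest}. Next integrate over the times $t_{w(K)}$, going outward from the root of the spanning tree. When its turn comes, $t_{w(K)}$ appears only in $\Phi_K$. Since $T\rho\leq L$, this integral and the factor $\alpha$ give $O(\omega(r_{w(K)}))$, where
\[
\omega(r):=\alpha\min(T,|r|^{-1})\leq\min(\eps^{-1},\rho/|r|)\qquad(r\neq0).
\]
Each of the other $\ell$ SG vertices costs $\alpha T=\alpha^{-1}$. The total factor of a bubble is therefore
\[
\omega(r)|r|\leq\alpha\qquad\text{or}\qquad\omega(r)\eps^{17/16}\leq\eps^{1/16}.
\]

Let $\beta$ be the number of bubbles, and let $E_0$ be the set of $w(K)$ for the non-root components $K$ that are not bubbles. We have shown that the term is bounded by
\begin{equation}\label{termbound}
C^{n+1}\jb k^{-20d}\prod_Pg(P)\cdot\eps^{\beta/16}\,\alpha^{-\ell}\Av_r\prod_{w\in E_0}\omega(r_w),
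\end{equation}
where $r$ runs over the flows on $H$ with $0<|r_w|\leq\rho$ for all $w$.

\subsection{The sum over the gaps}
\begin{lem}\label{Hsum}
We have $|E_0|\leq3\ell$ and $\Av_r\prod_{w\in E_0}\omega(r_w)\leq(C\rho^3/\eps)^\ell$.
\end{lem}
\begin{proof}
For a set $E$ of edges, let $\rk E$ be the rank of the linear forms $(r_w)_{w\in E}$ on the space of flows. We first prove that
\begin{equation}\label{rank}
|E|\leq2\rk E+\ell\qquad\text{for all }E\subset E_0,
\end{equation}
which implies the first claim.

Form $H'$ from $H$ by suppressing the non-root vertices of degree two. Each of these has an outgoing edge. So a path of $H$ that becomes an edge of $H'$ is either directed, or directed away from one interior vertex. In both cases it contains at most one edge of $E_0$. We may thus regard $E$ as a set of edges of $H'$, and assume that it is nonempty.

The graph $H'-E$ has cycle rank $\ell-\rk E$, so it has $\nu=|E|-\rk E+1$ components. Each component meets at least two ends of edges of $E$, because $H'$ has no bridge. It meets at least three if it is a tree that does not contain the root, because its vertices have degree at least three. Hence $2|E|\geq3\nu-1-(\ell-\rk E)$, and \eqref{rank} follows.

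Given $r$, order $E_0$ by increasing $|r_w|$, and select a basis $b_1,b_2,\dots$ of its span greedily in this order. By \eqref{rank}, the first $\ell+2i-1$ edges have rank at least $i$. So the edges in positions $\ell+2i-1$ and $\ell+2i$, if they exist, satisfy $|r_w|\geq|r_{b_i}|$. Bounding $\omega$ by $\eps^{-1}$ on the first $\ell$ edges, we get
\[
\prod_{w\in E_0}\omega(r_w)\leq\eps^{-\ell}\prod_i(\rho/|r_{b_i}|)^2 .
\]
There are at most $8^\ell$ possible sets $\{b_i\}$. Extend each one to a set of $\ell$ edges whose momenta determine $r$. Each of these momenta contributes at most $L^{-d}\sum_{0<|r|\leq\rho}(\rho/|r|)^2\lesssim\rho^3$, because $d\geq3$.
\end{proof}

\subsection{Proof of Propositions \ref{p1} and \ref{p3}}\label{concl}
We have $\rho^3/(\alpha\eps)\leq\eps^{1/4}$ and $|S|=\ell+|E_0|+\beta\leq4\ell+\beta$. So \eqref{termbound} is at most
\[
C^{n+1}\jb k^{-20d}\eps^{|S|/16}\prod_Pg(P).
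\]

A couple is assembled from at most $|S|+1$ graphs, with $n-|S|$ vertices in total, in two stages. First we place the root, the inputs and the outputs on the edges, which can be done in at most $(Cn+C)^{2|S|+1}$ ways. Then we specify the type and sign of every edge, and the order of the children at every vertex, in at most $C^{n+1}$ ways. By Lemma \ref{count}, the sum of all terms is at most
\[
C\jb k^{-20d}\sum_{j=0}^n\big(Cn^2\eps^{1/16}\big)^j(C\sqrt\delta)^{n-j}\lesssim\jb k^{-20d}(C\sqrt\delta)^n .
\]
This proves Proposition \ref{p1}. Applying Lemma \ref{count} with $c_0/2$ in place of $c_0$, we also see that
\begin{equation}\label{nonmel}
\text{the non-melonic couples contribute at most }CL^{-c}\jb k^{-20d}(C\sqrt\delta)^n .
\end{equation}

For Proposition \ref{p3}, let $h$ be a Gaussian field of the same type as $\uin$ and independent of it, whose spectrum is a bump centered at $k'$. Then
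\[
\E|U_n^+(k,k')|^2+\E|U_n^-(k,k')|^2\leq\E|\widehat{U_nh}(k)|^2 .
\]
The right side is a sum over couples of order $2n$ with one marked paired edge. This edge joins a leaf of the first tree to a leaf of the second, and it carries the bump instead of $\nin$. It is never in a bubble, since all leaves of a bubble belong to the same tree. Hence Section \ref{cancel} is unchanged.

In Section \ref{factor} the marked edge has $O(1)$ possible indices. Conservation of momentum in the first tree gives $\min_\pm\jb{k\pm k'}\leq C^{n+1}\prod\jb{j_e}$, with the product over the unmarked paired edges. The rest of the argument is the same. \qed

\section{The leading terms}\label{lead}
We prove Proposition \ref{p2}. In this section constants may depend on the fixed order $n$. Let $N_n(t,k)$ be the sum of $\Ac_\Qc$ over the melonic couples of order $n$. It vanishes for odd $n$. By \eqref{fact} and \eqref{sunset}, the time integrand of a melonic couple is bounded by
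\begin{equation}\label{mel}
C\jb k^{-20d}\prod_P\alpha^2\psi(\tau_P)^2,
\end{equation}
where $\tau_P$ is the difference of the two times of $P$. In particular $|N_n|\lesssim\jb k^{-20d}$. In view of \eqref{nonmel}, it suffices to show that $N_{2j}-(t/\Tk)^j\Mc_j\to0$, uniformly in $t$ and locally uniformly in $k$. We use induction on $j$, starting from $N_0=\nin$.

Let $v_1,v_2$ be the two latest vertices, with times $s+\tau>s$. If they do not form a piece, then the sunset containing $v_1$ straddles $s$, which is the time of a vertex of another sunset. Integrate \eqref{mel} over the first sunset before the others. By Lemma \ref{psi}, this region contributes $O(\eps^2\log L)$. If they do form a piece, the region $\tau>R$ contributes $O(R^{-1}+\eps^2\log L)$.

In the remaining region, apply Lemma \ref{cluster} with $B$ the set of all other vertices. There are six legs, and they belong to three clusters with two legs each. So $\Qc$ is obtained from a melonic couple of order two by replacing its three paired edges with arbitrary melonic couples, whose times are earlier than $s$.

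The melonic couples of order two are easily listed. The vertex $v_1$ is at the top of one of the two trees. The vertex $v_2$ lies on one of the four resulting legs, and its children are paired with the other three legs in one of two ways. The four positions of $v_2$ give the four terms of $\Bc$, and the two positions of $v_1$ give conjugate phases. Hence, up to $O(R^{-1}+\eps^2\log L)$, the function $N_{2j}(t,k)$ equals
\[
4\alpha^2\sum_{j_1+j_2+j_3=j-1}\ \int_{\substack{s>0,\ 0<\tau<R\\ s+\tau<t}}\Av_{x,y}\ \lambda(x,y)^2\cos(4\pi\tau\,x\cdot y)\,\Bc\big(N_{2j_1}(s),N_{2j_2}(s),N_{2j_3}(s)\big)\,ds\,d\tau .
\]

Keep $R$ fixed and let $L\to\infty$. The induction hypothesis and the uniform decay allow us to replace $N_{2j_i}(s)$ by $(s/\Tk)^{j_i}\Mc_{j_i}$. We may replace $\lambda$ by $1$ since $\rho\to0$, and the Riemann sum by an integral. Since $4\alpha^2=2/\Tk$, we obtain
\[
\frac{(t/\Tk)^j}{j}\sum_{j_1+j_2+j_3=j-1}\int_{-R}^R\int\e(2\tau\,x\cdot y)\,\Bc(\Mc_{j_1},\Mc_{j_2},\Mc_{j_3})\,dx\,dy\,d\tau+o(1).
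\]
The inner integral is $O(\jb\tau^{-d})$ by stationary phase, locally uniformly in $k$. As $R\to\infty$, the expression therefore tends to $(t/\Tk)^j\Mc_j(k)$, by \eqref{taylor}. \qed

\section{Linearization and the end of the proof}\label{end}
Let $\Lambda=e^{(\log L)^2}$. We will have $\vartheta=C\sqrt\delta\leq1/2$, so that $\vartheta^N$ is smaller than any fixed negative power of $\Lambda$. The constants in the Sobolev and product estimates on $\mathbb T_L^d$ are uniform in $L\geq1$.

\subsection{The good event}
Define
\[
X_n(t)=\|J_n(t)\|_{H^{8d}}+\|U_n(t)\|_{H^d\to L^2}+\|U_n(t)\|_{H^{-d}\to H^{-2d}} .
\]
Bound the operator norms by Hilbert--Schmidt norms. Propositions \ref{p1} and \ref{p3} then give $\E X_n(t)^2\leq L^C(C\sqrt\delta)^{2n}$ for each $t$ and $n\leq N$.

By \eqref{wick}, the time derivatives of $e^{it\Delta}J_n$ and $e^{it\Delta}U_n$ are sums of $O(n^2)$ trilinear expressions in $(J_a,J_b,J_c)$ and $(J_a,J_b,U_c)$ respectively, with $a+b+c=n-1$. Apply H\"older's inequality, and hypercontractivity for $J_a$ and $J_b$, and integrate in time. We get $\E\sup_tX_n(t)\leq L^C\vartheta^n$ with $\vartheta=C\sqrt\delta$. By Markov's inequality, the event $\mathcal G$ on which $\uin$ is smooth and
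\[
\sup_{0\leq t\leq\delta T}X_n(t)\leq\Lambda^2\vartheta^n\qquad\text{for all }n\leq N
\]
has probability at least $1-\Lambda^{-1}$. We work on $\mathcal G$ in the next two subsections.

\subsection{High Sobolev norms}
\begin{lem}\label{high}
If $t\leq\delta T$ and $\|u\|_{H^{2d}}\leq\Lambda^3$ on $[0,t]$, then $\|u\|_{H^{8d}}\leq\Lambda^C$ on $[0,t]$.
\end{lem}
\begin{proof}
Suppose that $\|u\|_{H^{s-1}}\leq\Lambda^C$ on $[0,t]$ for an integer $s$ with $2d<s\leq8d$. If $w$ is a spatial derivative of $u$ of order $s-1$, then
\[
\partial_tw=i\mathcal Hw+i\alpha f,\qquad \mathcal Hw=-\Delta w+\alpha(2|u|^2w+u^2\overline w),\qquad \|f\|_{H^1}\lesssim\|u\|_{H^{s-1}}^3 .
\]
The operator $\mathcal H$ is symmetric for the inner product $\jb{f,g}=\operatorname{Re}\int f\overline g$. Hence
\[
\partial_t\jb{\mathcal Hw,w}=\jb{(\partial_t\mathcal H)w,w}+2\jb{\mathcal Hw,i\alpha f}=O\big(\Lambda^C(1+\|w\|_{H^1})\big),
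\]
because $\|\partial_tu\|_{L^\infty}+\|w\|_{L^2}\leq\Lambda^C$. On the other hand $\jb{\mathcal Hw,w}=(2\pi)^{-1}\|\nabla w\|_{L^2}^2+O(\Lambda^C)$. Integrating in time gives $\sup\|w\|_{H^1}\leq\Lambda^C$, and the lemma follows by induction on $s$.
\end{proof}

\subsection{The remainder}
Let $u_N=\sum_{n\leq N}J_n$, $\Uc=\sum_{n\leq N}U_n$ and $b=\tilde u-u_N$. As long as $\|b\|_{H^{2d}}\leq1$, we have
\begin{align*}
\partial_tb&=i\big(-\Delta+\alpha F'(u_N)\big)b+\mathcal R,&\|\mathcal R\|_{H^{2d}}&\leq\Lambda^C(\vartheta^N+\|b\|_{H^{2d}}^2),\\
\partial_t\Uc&=i\big(-\Delta+\alpha F'(u_N)\big)\Uc+\mathcal E,&\|\mathcal E\|_{H^{-d}\to H^{-2d}}&\leq\Lambda^C\vartheta^N .
\end{align*}
Indeed, the errors that do not contain $b$ are trilinear expressions in the $J_n$ and $U_n$ of total order at least $N$.

Define the symplectic adjoint by $\jb{iA^\dagger f,g}=\jb{if,Ag}$. The operator $F'(f)$ is symmetric for every $f$, because $F$ is a gradient. This has two consequences.

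First, $\partial_t(\Uc^\dagger b)=\Uc^\dagger\mathcal R+\mathcal E^\dagger b$. Since $b(0)=0$, it follows that
\[
\|\Uc^\dagger b(t)\|_{H^d}\leq\Lambda^C(\vartheta^N+Y^2),\qquad Y=Y(t):=\sup_{[0,t]}\|b\|_{H^{2d}} .
\]

Second, the formal power series $U=\sum_nU_n$ in $\alpha$ satisfies $U^\dagger U=1$, as an identity between operators on smooth functions. The series is invertible, because $U_0=e^{-it\Delta}$ is. So $UU^\dagger=1$ as well, and
\[
\Uc\Uc^\dagger-1=\sum_{m,m'\leq N<m+m'}U_mU_{m'}^\dagger,\qquad \|\Uc\Uc^\dagger-1\|_{H^{2d}\to L^2}\leq\Lambda^C\vartheta^N .
\]

Writing $b=\Uc(\Uc^\dagger b)-(\Uc\Uc^\dagger-1)b$, we obtain $\|b\|_{L^2}\leq\Lambda^C(\vartheta^N+Y^2)$. Lemma \ref{high} gives $\|b\|_{H^{8d}}\leq\Lambda^C$. By interpolation,
\[
Y\leq\Lambda^C(\vartheta^N+Y^2)^{3/4}\qquad\text{as long as }Y\leq1 .
\]
Thus $Y\leq2\vartheta^{N/2}$ implies $Y\leq\vartheta^{N/2}$. By continuity and the local theory, the solution is smooth on $[0,\delta T]$ and satisfies $\|b\|_{H^{2d}}\leq\vartheta^{N/2}$ there.

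\subsection{Proof of Theorem \ref{main}}
We have proved the existence statement, since $\delta\Tk\leq\delta T$. Whenever the solution is smooth, $|\widehat u(t,k)|\leq\|\uin\|_{L^2}$. Both $\|\uin\|_{L^2}$ and $\widehat{u_N}(t,k)$ have fourth moments at most $L^C$, by Proposition \ref{p1} and hypercontractivity. So the complement of $\mathcal G$ contributes at most $L^C\Lambda^{-1/2}$ to either second moment. Therefore
\[
\E|\widehat u(t,k)|^2=\sum_{m,m'\leq N}\E\big[\widehat{J_m}(t,k)\overline{\widehat{J_{m'}}(t,k)}\big]+o(1)
\]
uniformly in $(t,k)$. This holds whether the left side is restricted to the event of existence or conditioned on it.

By Proposition \ref{p1}, the terms with $m+m'>n_0$ have a sum that tends to $0$ as $n_0\to\infty$, uniformly in $(L,t,k)$. The same is true for the tail of \eqref{taylor}. Proposition \ref{p2} handles the finitely many remaining orders. \qed

\appendix
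\section{Auxiliary results}\label{aux}
\subsection{Gauss sums}
For $z\in\R^d$ and $\tau\in\R$, define
\begin{align*}
\Psi(z)&=\prod_{l=1}^d\jb{\operatorname{dist}(z^l,L\Z)}^{-2},\\
\psi(\tau)&=\sup_{a,\xi\in\R}\frac1L\sum_{x\in L^{-1}\Z\cap[a,a+1]}\jb{\operatorname{dist}(2\tau x+\xi,L\Z)}^{-2}.
\end{align*}
The function $\psi$ is even and bounded. For any bump $\varphi$, Poisson summation gives
\begin{equation}\label{poisson}
\Big|\Av_y\varphi(y)\e(y\cdot z)\Big|\lesssim\Psi(z).
\end{equation}

\begin{lem}\label{psi}
With all integrals restricted to $|\tau|\leq T$, and for $R\geq1$, we have
\begin{gather*}
\int\psi^2\lesssim1,\qquad\int_{|\tau|>R}\psi^2\lesssim R^{-1}+\eps^2\log L,\qquad\alpha^2\int|\tau|\psi^2\lesssim\eps^2\log L,\\
\alpha^{1/2}\int\psi^{3/2}\lesssim\eps^{1/2},\qquad\alpha^{5/2}\int|\tau|\psi^{3/2}\lesssim\eps^{3/2}\log L .
\end{gather*}
\end{lem}
\begin{proof}
The planar lattice of points $(q/L,\,2\tau q/L-Lj)$, with $q,j\in\Z$, has covolume one. If its shortest nonzero vector has length $\lambda_1$, then any unit square contains $O(1+\lambda_1^{-1})$ of its points. Hence
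\[
\psi(\tau)\lesssim\frac1L+\max_{1\leq q\leq L,\ j\in\Z}\frac1{q+|2\tau q-jL^2|}.
\]
The terms with $j=0$ are $\lesssim\jb\tau^{-1}$, and those with $|j|>4qT/L^2$ are $\lesssim L^{-1}$. So $\psi\lesssim\jb\tau^{-1}+\psi_1$, where
\[
\int\psi_1^2\lesssim\frac T{L^2}+\sum_{q\leq L}\frac{qT}{L^2}\cdot\frac1{q^2}\lesssim\eps^2\log L .
\]
By H\"older's inequality, $\alpha^{1/2}\int\psi_1^{3/2}\lesssim(\eps^2\log L)^{3/4}$. All five bounds follow.
\end{proof}

\begin{lem}\label{gauss}
Let $f(x_1,y_1,\dots,x_j,y_j)$ be supported in a product of boxes. For arbitrary real functions $h$ and $\R^d$-valued functions $h_i$, we have
\[
\Big|\Av\ f\cdot\e\Big(\sum_{i=1}^jy_i\cdot\big(2\tau_ix_i+h_i(x_1,\dots,x_{i-1})\big)+h(x_1,\dots,x_j)\Big)\Big|\leq C^j\|f\|_\Wc\prod_{i=1}^j\psi(\tau_i)^3 .
\]
\end{lem}
\begin{proof}
Insert bumps in all variables, and expand $f$ in a Fourier integral. The resulting linear phases can be absorbed into $h_i$ and $h$. Sum over each $y_i$ by \eqref{poisson}, and take absolute values. Then sum over $x_j,\dots,x_1$ in this order. Each of these sums gives $O(\psi(\tau_i)^d)$, and $d\geq3$.
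\end{proof}

\subsection{Counting estimates}
\begin{lem}\label{lattice}
Let $x$ and $y$ range over boxes, and put $\theta(s)=\jb{T(s-\beta)}^{-2}$. Uniformly in $\beta\in\R$, $p\in\R^d$ and the boxes,
\begin{enumerate}[(1)]
\item $\Av_{x,y}\theta(2x\cdot y)\lesssim\alpha^2$;
\item $\Av_y\theta(2p\cdot y)\lesssim\alpha^2/|p|+L^{-1}$ if $p\neq0$;
\item $\Av_y\theta(2|y-p|^2)\lesssim\alpha^2+L^{-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
By summing over translates, we may replace $\theta$ with the indicator function of $|s-\beta|\leq T^{-1}$.

For (1), majorize this indicator by a nonnegative function whose Fourier transform is $O(T^{-1})$ and supported in $[-T,T]$. Lemmas \ref{gauss} and \ref{psi} then give the bound $T^{-1}\int\psi^3\lesssim\alpha^2$.

For (2), fix all coordinates of $y$ except the one in which $p$ is largest. That coordinate has $O(1+L/(T|p|))$ possible values.

For (3), suppose that the largest coordinate of $y-p$ has dyadic size $R\in[L^{-1},1]$, where $R=1$ also covers all larger sizes. The other coordinates have $O((LR)^{d-1})$ possible values, and given these, the largest one has $O(1+L/(TR))$. The sum over $R$ gives the claim. Only $O(1)$ points satisfy $|y-p|\lesssim L^{-1}$.
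\end{proof}

\end{document}
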